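\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\nl}{\triangleleft}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\lri}{\mathfrak o}
\newcommand{\Lri}{\mathfrak O}
\newcommand{\mfp}{\mathfrak p}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\bff}{\mathbf f}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
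\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title[Ideal zeta functions of Lie rings of forms]{Ideal zeta functions of Lie rings of forms: base extension and the range of uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Voll computed the ideal zeta functions of the Berman--Klopsch--Onn Lie rings $L_{m,n}$. We extend his formula to direct products of arbitrary finite base extensions of these rings, ramified or not. The rings $L_{m,n}$ are the case $k=1$ of a family $L^k_{m,n}$ defined by the multiplication of forms in $n$ variables, and our formula also covers $n=2$, $m\ge 2k-1$. We show that the ideal zeta function of $L^k_{m,n}$ is uniform whenever $k=1$ or $n\le2$. For all but finitely many of the other pairs $(k,n)$ it is not even finitely uniform once $m$ is large.
\end{abstract}
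\maketitle

\section{Introduction and main results}

This paper extends the formula of \cite[Theorem~1.1]{Voll} in two directions: to arbitrary finite extensions of the base ring, and from linear forms to forms of higher degree.

\subsection{Ideal zeta functions and base extension}
Let $\lri$ be a compact discrete valuation ring of any characteristic, with residue field $\F_q$. If $L$ is a Lie algebra, free of finite rank over $\Z$ or $\lri$, we write $\zeta^\nl_L(s)=\sum_I|L:I|^{-s}$, summing over its ideals of finite index. In the abelian case one has $\zeta_{\lri^d}(s)=\prod_{i=0}^{d-1}(1-q^{i-s})^{-1}$.

For a Lie ring $L$ and a commutative ring $R$ put $L(R)=L\otimes_\Z R$. Let $\cO$ be the ring of integers of a number field, and view $L(\cO)$ as a Lie ring over $\Z$. The Euler factor at $p$ of its ideal zeta function counts the $\Z_p$-ideals of $\prod_{\mfp\mid p}L(\cO_\mfp)$. Such ideals need not be modules over $\cO$, and they need not be products of ideals of the factors.

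\subsection{The Lie rings $L^k_{m,n}$ and their ideal zeta functions}
Let $S=\bigoplus_jS_j$ be the polynomial ring over $\Z$ in $n$ variables, graded by degree, and let $\sigma_j=\binom{j+n-1}{n-1}$ be the rank of $S_j$. For $1\le k\le m$ define
\[
L^k_{m,n}=S_{m-k}\oplus S_m^*\oplus S_k^*,\qquad [x,y](w)=y(xw)\quad(x\in S_{m-k},\ y\in S_m^*,\ w\in S_k),
\]
where the first two summands are abelian and the third is central. In monomial bases, $[x_{\mathbf e},y_{\bff}]$ equals $z_{\bff-\mathbf e}$ if $\bff-\mathbf e\in\N_0^n$ and is zero otherwise. Thus $L^1_{m,n}$ is the ring $L_{m,n}$ of \cite{BKO,Voll}. The abelianization and the centre have ranks
\[
d=\sigma_{m-k}+\sigma_m,\qquad \nu=\sigma_k .
\]
We call $L^k_{m,n}$ \emph{linear} if $k=1$, and \emph{binary} if $n=2$, $k\ge2$ and $m\ge2k-1$. To such a ring we attach a lower triangular matrix
\[
A(Q,z,T)=\bigl(a_{c,c'}(Q,z)\,T^{r_c}\bigr)_{0\le c,c'\le\nu},\qquad a_{0,0}=1,\quad r_0=0.
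\]
For $c\ge1$ and $c'\le c$ its entries are given in the linear case by
\begin{equation}\label{eq:lin}
r_c=d-\binom{m+n-c-1}{m},\qquad
a_{c,c'}=z^cQ^{c(n-c)}\binom{n-c'}{c-c'}_{Q^{-1}}\prod_{l=c'}^{c-1}\Bigl(1-\frac{Q^l}{z}\Bigr).
\end{equation}
In the binary case we set $r_c=2(m-k)+1+c$ and $v_c=1+Q+\dots+Q^{\nu-c}$, and
\begin{equation}\label{eq:bin}
a_{c,0}=v_cz^c\prod_{l=0}^{\min(c,2)-1}\Bigl(1-\frac{Q^l}{z}\Bigr),\qquad
a_{c,c'}=\frac{v_c}{v_{c'}}\,z^cQ^{\nu-c}\kappa_{c-c'}\quad(c'\ge1),
\end{equation}
where
\[
\sum_{j\ge0}\kappa_j(Q,z)\,y^j=\frac{(1-Qy/z)(1-Q^2y/z)}{(1-y)(1-Qy)}.
\]
Finally, with $(Y)_j=\prod_{i=1}^j(1-Y^i)$, put
\[
\gamma(h,b,h')=\frac{(-1)^{h-b}\,q^{-\binom{h+1}2-\binom b2}}{(q^{-1})_{h-b}\,(q^{-1})_{b-h'}}\qquad(h\ge b\ge h'\ge0).
\]

\begin{theorem}\label{thm:main}
Let $L_1,\dots,L_g$ be linear or binary Lie rings, with associated data $d_i,\nu_i,A_i$. Let $\Lri_1,\dots,\Lri_g$ be finite extensions of $\lri$, with ramification indices $e_i$ and inertia degrees $f_i$. Consider the $\lri$-Lie algebra $L=\prod_iL_i(\Lri_i)$ and put $d=\sum_ie_if_id_i$.

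Let $\cP$ be the set, ordered componentwise, of integer vectors $x=(h;c_1,\dots,c_g)$ such that $0\le c_i\le\nu_i$, $1\le h\le\sum_ie_if_ic_i$, and $c_i\le h$ whenever $L_i$ is linear. For $x\in\cP$ and $x'\in\cP\cup\{0\}$ with $x\ge x'$ set
\[
\omega(x,x')=q^{(d-s)h}\sum_{b=h'}^h\gamma(h,b,h')\prod_{i=1}^g\Bigl(A_i(q^{f_i},q^{f_ib},q^{-f_is})^{e_i}\Bigr)_{c_i,c_i'}.
\]
Then
\begin{equation}\label{eq:main}
\zeta_L^\nl(s)=\zeta_{\lri^d}(s)\sum_{x_1>\dots>x_l}\ \prod_{j=1}^l\frac{\omega(x_j,x_{j+1})}{1-\omega(x_j,x_j)},
\end{equation}
where the finite sum is over all chains in $\cP$, including the empty one, and $x_{l+1}=0$.
\end{theorem}

Inertia thus enters through the substitution $q\mapsto q^f$, ramification through a matrix power, and splitting through a Kronecker product.

\begin{example}
Let $\Lri/\lri$ be ramified of degree two. Put $u=q^{4m+2-s}$, $x=q^{-2ms}$ and $y=q^{-(2m+1)s}$. For $L=L_{m,2}(\Lri)$ the poset $\cP$ has five elements, and $\zeta_L^\nl(s)/\zeta_{\lri^{4m+2}}(s)$ equals
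\[
\frac{\begin{gathered}1+ux+q^2ux^2-q^3u^2x^3+q^2(q+1)u^2xy(1-ux)\\[-2pt]{}+q^2u^3y^2(1-qux-q^3ux^2-q^3u^2x^3)\end{gathered}}
{(1-qux)(1-u^2y)(1-q^3ux^2)(1-q^4u^2y^2)(1-q^3u^3y^2)}.
\]
For $L=L^2_{3,2}(\lri)$ and $t=q^{-s}$, the quotient $\zeta^\nl_L(s)/\zeta_{\lri^6}(s)$ equals
\[
I_3(q^{-1};q^8t^5,q^{14}t^8,q^{18}t^9)+\frac{(q+1)q^{12}t^7(1-t)(1+q^7t^5)}{(1-q^8t^5)(1-q^{13}t^7)(1-q^{14}t^8)(1-q^{18}t^9)}.
\]
Here $I_n(Y;\mathbf X)=\sum_{I\subseteq\{1,\dots,n\}}\binom nI_Y\prod_{i\in I}\frac{X_i}{1-X_i}$ is the Igusa function of degree $n$.
\end{example}

\subsection{Uniformity}
The ideal zeta function of a Lie ring $L$ is \emph{finitely uniform} if there are finitely many $W_i\in\Q(X,Y)$ such that, for almost all $p$, the factor $\zeta^\nl_{L(\Z_p)}(s)$ is one of the $W_i(p,p^{-s})$. It is \emph{uniform} if one function suffices. Our second result shows how far formulae of this kind extend in the family $L^k_{m,n}$.

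\begin{theorem}\label{thm:uni}\
\begin{enumerate}
\item Suppose that $k=1$ or $n\le2$. For every $m\ge k$ there is $W\in\Q(X,Y)$ such that $\zeta^\nl_{L^k_{m,n}(\lri)}(s)=W(q,q^{-s})$ for all $\lri$.
\item Suppose that $k\ge2$ and $n\ge3$, and that $k\ge28$ or $n\ge754$. Then, for all sufficiently large $m$, the ideal zeta function of $L^k_{m,n}$ is not finitely uniform.
\end{enumerate}
\end{theorem}

The obstruction in (2) is Ramanujan's function $\tau$. Some condition on $m$ is needed there, because $L^k_{k,n}\cong L_{1,\sigma_k}$. The constants have not been optimized. We leave open the finitely many remaining pairs $(k,n)$ and the small values of $m$ in (2). For $n=2$ and $k<m<2k-1$ we prove uniformity but give no closed formula.

\subsection{Previous work}
The following special cases of Theorem~\ref{thm:main} have been treated before.

\begin{example}
Let $L=L_{m,n}(\lri)$. Then $\cP=\{(h;h)\mid1\le h\le n\}$, only the term $b=h$ contributes to $\omega$, and
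\[
\omega\bigl((h;h),(h';h')\bigr)=\binom{n-h'}{h-h'}_{q^{-1}}X_h,\qquad X_h=q^{h(d+n-h)-s(h+r_h)}.
\]
The sum in \eqref{eq:main} is therefore $I_n(q^{-1};X_1,\dots,X_n)$. This is \cite[Theorem~1.1]{Voll}.
\end{example}

\begin{example}
For $n=1$ one obtains the Heisenberg ring. Its local zeta functions over number rings depend only on $p$ and the decomposition type of $p$, by \cite[Theorem~3]{GSS}. Schein and Voll gave closed formulae at unramified primes \cite{SV1} and at non-split primes \cite{SV2}. They note that their method can be carried out for any given decomposition type, and pose the general computation as a problem in \cite[\S1.3]{SV1}.
\end{example}

\begin{example}
Carnevale, Schein and Voll \cite{CSV} treat products of \emph{unramified} base extensions of a class of Lie rings that includes the Grenham rings $L_{1,n}$. They ask about ramified primes in \cite[Remark~1.5]{CSV}. For $m,n\ge2$ we know of no earlier formula for the $\lri$-ideals of a proper base extension of $L_{m,n}$.
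\end{example}

\subsection{Related work}
Pro-isomorphic zeta functions of base extensions of $L_{m,n}$ are computed in \cite{BGS}. The first nilpotent group whose normal zeta function is not finitely uniform is due to du Sautoy \cite{dS}; a free nilpotent example is announced in \cite{dSL}. The cusp form of weight twelve has recently been used to show that numbers of subrings of $\Z^n$ need not be polynomial in $p$; see \cite{Sub}.

Several of our tools are borrowed. Passing between homomorphisms and injections by M\"obius inversion is standard in work on the Cohen--Lenstra heuristics. The Euclidean algorithm in Section~\ref{sec:binary} is close to Caruso's analysis of resultants of two random $p$-adic polynomials \cite{Car}. Section~\ref{sec:two} gives an analogue for Hankel matrices of Evans's Markov chain for elementary divisors \cite{Eva}. Lemma~\ref{lem:sieve} is a version, for fixed degree and large $p$, of Poonen's closed point sieve \cite{Poo}.

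\subsection{Organization and notation}
Section~\ref{sec:main} contains the proof of Theorem~\ref{thm:main}. The two parts of Theorem~\ref{thm:uni} are proved in Sections~\ref{sec:two} and~\ref{sec:non}. Section~\ref{sec:cor} records consequences, in particular for nilpotent groups.

We write $\mfp=\pi\lri$ for the maximal ideal of $\lri$ and $K$ for its field of fractions, and $S_j(R)=S_j\otimes R$. A finite $\lri$-module $B$ has length $\ell(B)$ and rank $\rk B=\dim B/\mfp B$. Its \emph{exponent} is the least $r$ with $\mfp^rB=0$, and its \emph{columns} are the numbers $b_j=\rk(\mfp^{j-1}B)$ for $j\ge1$. By \cite[II.1]{Mac},
\begin{equation}\label{eq:aut}
|\Aut B|=\prod_jq^{b_j^2}(q^{-1})_{b_j-b_{j+1}}.
\end{equation}
By Birkhoff's formula \cite[Lemma~1.4.1]{But}, the number of submodules of $B$ with given columns $c_j\le b_j$ is
\begin{equation}\label{eq:birk}
\prod_jq^{c_j(b_j-c_j)}\binom{b_j-c_{j+1}}{c_j-c_{j+1}}_{q^{-1}}.
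\end{equation}
Random elements of compact groups are independent and Haar distributed.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Duality}
Let $L=V\oplus Z$ be an $\lri$-Lie algebra, free of finite rank, with $Z$ central and $[V,V]\subseteq Z$. Let $d$ be the rank of $V$, and let $\hat Z$ be the Pontryagin dual of $Z$. For a finite submodule $H\le\hat Z$, let $X(H)$ consist of those $v\in V$ for which $H$ annihilates $[v,V]$. Then \cite[Lemma~6.1]{GSS} takes the form
\begin{equation}\label{eq:gss}
\zeta_L^\nl(s)=\zeta_{\lri^d}(s)\sum_{H}|H|^{d-s}\,|V:X(H)|^{-s}.
\end{equation}
Indeed, a lattice meeting $Z$ in $H^\perp$ is an ideal exactly when its projection to $V$ lies in $X(H)$, and each projection arises from $|H|^d$ such lattices.

If $L=L^k_{m,n}(\lri)$, we identify $\hat Z$ with $S_k(K/\lri)$. A submodule $H$ of exponent $r$ is $\pi^{-r}\Lambda/S_k(\lri)$ for a lattice $\Lambda$ between $\pi^rS_k(\lri)$ and $S_k(\lri)$ which contains a primitive form, that is, one which is nonzero modulo $\mfp$. Let $J_H\subseteq S(\lri)$ be the ideal generated by $\Lambda$ and $\pi^r$. Let $P_H(j)$ be the length of the degree $j$ part of $S(\lri)/J_H$.

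A pair $(x,y)$ lies in $X(H)$ if and only if $xH=0$ and $y$ annihilates $S_{m-k}H$. By Gauss's lemma the first condition says that $\pi^r$ divides $x$. Hence
\begin{equation}\label{eq:index}
\ell(V/X(H))=r\sigma_{m-k}+\ell(S_{m-k}H)=rd-P_H(m).
\end{equation}

\subsection{Informal overview of the proof}
Submodules of $\hat Z$ behave badly under products and base extension, whereas homomorphisms from a fixed module into $\hat Z$ behave well. We therefore count homomorphisms, for one factor and over its own base ring, and return to submodules only at the end. The matrices $A$ record this count.

\begin{proposition}\label{pro:hom}
Let $L=L^k_{m,n}(\lri)$ be linear or binary. There is a function $c$ from the finite submodules of $\hat Z$ to $\{0,\dots,\nu\}$, with $c(0)=0$, that has the following properties. Write $c_j(H)=c(\mfp^{j-1}H)$.
\begin{enumerate}
\item $c(\mfp H)\le c(H)$ and $\rk H\le c(H)$. In the linear case $\rk H=c(H)$.
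\item $\ell(V/X(H))=\sum_jr_{c_j(H)}$.
\item Let $B$ be a finite module with columns $b_j$, and let $\nu\ge c_1\ge c_2\ge\cdots$ be eventually zero. The number of $\varphi\in\Hom(B,\hat Z)$ with $c_j(\varphi B)=c_j$ for all $j$ is $\prod_ja_{c_j,c_{j+1}}(q,q^{b_j})$.
\end{enumerate}
\end{proposition}

\subsection{Counting homomorphisms: the linear case}\label{sec:linear}
Put $c(H)=\rk H$, so that (1) holds. After a linear change of the variables $T_1,\dots,T_n$, the module $H$ is spanned by elements $\pi^{-\lambda_i}T_i$ with $\lambda_1\ge\dots\ge\lambda_n$. The $j$-th column of $S_{m-1}H$ then counts the monomials of degree $m$ involving one of the first $c_j(H)$ variables. With \eqref{eq:index} this gives (2).

By \eqref{eq:birk}, the number of $H$ with columns $c_j$ is $\prod_jq^{c_j(n-c_j)}\binom{n-c_{j+1}}{c_j-c_{j+1}}_{q^{-1}}$. By duality there are as many surjections $B\to H$ as injections $H\to B$. By \eqref{eq:aut} and \eqref{eq:birk} their number is
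\[
\prod_jq^{b_jc_j}\prod_{l=c_{j+1}}^{c_j-1}(1-q^{l-b_j}).
\]
This remains true if some $c_j>b_j$, since the factor at the largest such $j$ vanishes. Multiplying the two counts gives (3).\qed

\subsection{Counting homomorphisms: the binary case}\label{sec:binary}
Here $\nu=k+1$. Let $H\ne0$ have exponent $r$, and let $\cI$ be the ideal sheaf on $\PP^1_\lri$ defined by $J_H$. For $0\le j<r$, the ideal $(\cI:\pi^j)+(\pi)$ defines an effective divisor $D_j$ on $\PP^1_{\F_q}$, which depends only on $\cI+(\pi^{j+1})$. We have $D_0\ge\dots\ge D_{r-1}$ and $\deg D_0\le k$. The $\pi$-adic filtration of $\cO/\cI$ has quotients $\cO_{D_j}$. Define $c(H)=\nu-\deg D_{r-1}$. Then
\[
c_j(H)=\nu-\deg D_{r-j}\ge1\qquad(1\le j\le r).
\]
The socle of $H$ is a space of forms of degree $k$ vanishing on $D_{r-1}$. This proves (1).

Choose a primitive $F\in\Lambda$. Its zero scheme $\Gamma$ is finite over $\lri$, hence affine. For $j\ge k-1$ we have $H^1(\cO(j-k))=0$, so $H^0(\cO_\Gamma(j))=S_j(\lri)/FS_{j-k}(\lri)$. Applying this with $j=m-k$ and $j=m$, we find that $S_{m-k}\Lambda$ is the full preimage in $S_m(\lri)$ of $H^0(\cI\cO_\Gamma(m))$. Thus $P_H(m)=\sum_j\deg D_j$. Since $d-(\nu-c)=r_c$ for $c\ge1$, part (2) follows from \eqref{eq:index}.

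For (3), suppose that $c_r>0=c_{r+1}$; the zero sequence is trivial. The homomorphisms in question factor through $B/\mfp^rB$. If $b_r=0$ there are none, in agreement with $a_{c_r,0}(q,1)=0$. So assume that $B=\bigoplus_i\lri/\mfp^{r-\theta_i}$ with $0\le\theta_i<r$, and that $\beta_j:=\#\{i\mid\theta_i\le j\}=b_{r-j}$ is positive for $0\le j<r$. For random $\varphi$, the image is $\pi^{-r}\Lambda/S_k(\lri)$, where $\Lambda$ is spanned by $\pi^rS_k(\lri)$ and the $\pi^{\theta_i}g_i$, for random forms $g_i\in S_k(\lri)$. We determine the law of the divisors in three steps.

\emph{Step 1: the divisor $D_0$.} Let $z=q^{\beta_0}$, and let $N_j$ be the number of nonzero $\beta_0$-tuples of binary forms of degree $j$ over $\F_q$ without a common factor. Extracting greatest common divisors gives
\[
\sum_jN_jy^j=(1-y)(1-qy)\sum_j(z^{j+1}-1)y^j=(z-1)\frac{1-qy}{1-zy}.
\]
A given divisor of degree $\nu-c_r$ therefore occurs as $D_0$ with probability $z^{-\nu}N_{c_r-1}=z^{-\nu}a_{c_r,0}(q,z)/v_{c_r}$.

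\emph{Step 2: localization.} Condition on the reductions of the $g_i$ with $\theta_i=0$, and rewrite these forms as $F_i+\pi g_i$, with $F_i$ fixed and $g_i$ random. Let $R$ be the product of the completed local rings of $\PP^1_\lri$ at the points of $D_0$, and trivialize $\cO(k)$ over $R$. The random ideal $\cI R$ belongs to the finite set of ideals $J\ni\pi^r$ such that $J+\pi R$ defines $D_0$. For any such $J$ the map $S_k(\lri)\to R/J$ is onto, by Nakayama's lemma and because $\deg D_0\le k$. So the probability that $\cI R\subseteq J$ does not change if we replace the $g_i$ by random elements of $R$. These probabilities determine the law of $\cI R$, so we may make this replacement. The points of $D_0$ are now independent. We may also omit the generator $\pi^r$, which has no effect on $D_0,\dots,D_{r-1}$.

\emph{Step 3: Euclid's algorithm.} At a point $x$ the local ring is $\lri'[[y]]$, with $\lri'/\lri$ unramified of degree $\deg x$. Our ideal has the shape
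\begin{equation}\label{eq:shape}
I=(F_1+\pi g_1,\dots,F_\beta+\pi g_\beta,\ \pi^{\theta_{\beta+1}}g_{\beta+1},\dots),\qquad\theta_i\ge1\text{ for }i>\beta,
\end{equation}
where $\beta=\beta_0$ and the reductions of the $F_i$ generate $(y^a)$, say. A matrix in $\GL_\beta(\lri'[[y]])$ moves $(F_1,\dots,F_\beta)$ to $(y^a,0,\dots,0)$ modulo $\pi$. It preserves both Haar measure and the ideal generated, so we may assume that $(F_i)=(y^a,0,\dots,0)$. The quotient by $y^a+\pi g_1$ has no $\pi$-torsion, whence
\[
(I:\pi)=(y^a+\pi g_1,\ g_2,\dots,g_\beta,\ \pi^{\theta_{\beta+1}-1}g_{\beta+1},\dots).
\]
Apart from the first, exactly $\beta_1-1$ of these generators carry no power of $\pi$. The multiplicity of $x$ in $D_1$ is thus at least $a'\le a$ with probability $q^{(1-\beta_1)a'\deg x}$. After conditioning on the reductions of these generators, $(I:\pi)$ has the shape \eqref{eq:shape} again, with $\beta=\beta_1$.

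By induction the $D_j$ form a Markov chain. With $z=q^{\beta_j}$, the probability of passing from $D_{j-1}$ to $D_j=D_{j-1}-E$ is
\[
(q/z)^{\deg D_j}\prod_{x\in\operatorname{supp}E}\bigl(1-(q/z)^{\deg x}\bigr).
\]
By the Euler product for the zeta function of $\PP^1$, the sum of the last product over all effective $E$ of degree $i$ is $\kappa_i(q,z)$. A chain of divisors with the prescribed degrees is given by $D_{r-1}$, for which there are $v_{c_1}$ choices, and by arbitrary effective differences $E$ of prescribed degrees. Put $z_j=q^{b_j}$. Summing over the chains and multiplying by $|\Hom(B,\hat Z)|=\prod_jz_j^\nu$ gives
\[
\frac{v_{c_1}}{v_{c_r}}\,a_{c_r,0}(q,z_r)\prod_{j<r}z_j^{c_j}q^{\nu-c_j}\kappa_{c_j-c_{j+1}}(q,z_j).
\]
By \eqref{eq:bin} this is the product in (3).\qed

\subsection{Completion of the proof of Theorem~\ref{thm:main}}
Write $L_i(\Lri_i)=V_i\oplus Z_i$, so that $\hat Z=\bigoplus_i\hat Z_i$. For a finite $\lri$-submodule $H\le\hat Z$, let $H_i$ be the $\Lri_i$-span of its projection to $\hat Z_i$. Each $[v,V]$ is a module over $\prod_i\Lri_i$, so $X(H)=\bigoplus_iX(H_i)$. Applying Proposition~\ref{pro:hom} over each $\Lri_i$, put
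\[
x_j(H)=\bigl(\rk_\lri(\mfp^{j-1}H);\ c(\mfp^{j-1}H_1),\dots,c(\mfp^{j-1}H_g)\bigr).
\]
We have $\rk_{\Lri_i}H_i\le\rk_\lri H\le\sum_ie_if_i\rk_{\Lri_i}H_i$, and likewise for $\mfp^{j-1}H$. By part (1) of the proposition, $(x_j(H))_j$ is a non-increasing, eventually zero sequence in $\cP\cup\{0\}$.

Fix such a sequence $x_j=(h_j;c_{1,j},\dots,c_{g,j})$. Let $\psi(H)=|V:X(H)|^{-s}$ if $x_j(H)=x_j$ for all $j$ in the last $g$ coordinates, and $\psi(H)=0$ otherwise. If $B$ is a finite $\lri$-module with columns $b_j$, then
\[
\Hom_\lri(B,\hat Z)=\prod_i\Hom_{\Lri_i}(B\otimes\Lri_i,\hat Z_i),
\]
and the $i$-th component of $\varphi$ has image $(\varphi B)_i$. The columns of $B\otimes\Lri_i$ are the $b_j$, each repeated $e_i$ times, while $\psi$ prescribes every $e_i$-th value of $c$. Summing over the other values, parts (2) and (3) of the proposition give
\begin{equation}\label{eq:Psi}
\Psi(B):=\sum_{\varphi\in\Hom(B,\hat Z)}\psi(\varphi B)=\prod_j\prod_i\Bigl(A_i(q^{f_i},q^{f_ib_j},q^{-f_is})^{e_i}\Bigr)_{c_{i,j},c_{i,j+1}}.
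\end{equation}

Let $G$ be the module with columns $h_j$. M\"obius inversion over the subspaces $U$ of its socle picks out the injective homomorphisms:
\begin{equation}\label{eq:mob}
\sum_{H\cong G}\psi(H)=\frac1{|\Aut G|}\sum_U(-1)^{\dim U}q^{\binom{\dim U}2}\Psi(G/U).
\end{equation}
The socles $G_j$ of the modules $\mfp^{j-1}G$ form a flag with $\dim G_j=h_j$. Put $u_j=\dim(U\cap G_j)-\dim(U\cap G_{j+1})$. Then $G/U$ has columns $b_j=h_j-u_j$, and the number of $U$ with given $(u_j)$ is
\[
\prod_j\binom{h_j-h_{j+1}}{u_j}_q\,q^{u_j(h_{j+1}-\sum_{l>j}u_l)}.
\]
Now use $\binom{\dim U}2=\sum_j\binom{u_j}2+\sum_{j<l}u_ju_l$ and \eqref{eq:aut}. The total coefficient in \eqref{eq:mob} of the module with columns $b_j$, where $h_{j+1}\le b_j\le h_j$, is
\[
\prod_j\frac{(-1)^{u_j}q^{\binom{u_j}2+u_jh_{j+1}}\binom{h_j-h_{j+1}}{u_j}_q}{q^{h_j^2}(q^{-1})_{h_j-h_{j+1}}}=\prod_j\gamma(h_j,b_j,h_{j+1}).
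\]
By \eqref{eq:Psi}, the modules $H$ with $x_j(H)=x_j$ for all $j$ therefore contribute $\prod_{x_j\ne0}\omega(x_j,x_{j+1})$ to the sum in \eqref{eq:gss}. Grouping the sequences by their underlying chains and summing the geometric series yields \eqref{eq:main}.\qed

\section{Proof of Theorem~\ref{thm:uni}(1)}\label{sec:two}

The case $k=1$ is \cite[Theorem~1.1]{Voll}, and $L^k_{m,1}\cong L_{1,1}$. So let $n=2$. Call a quantity depending on $\lri$ \emph{universal} if, for all $\lri$, it is the value at $q$ of one rational function.

\subsection{Random vector bundles}
Write a vector bundle $\cV$ on $\PP^1_{\F_q}$ as $\cV^+\oplus\cV^-$, where $\cV^+$ and $\cV^-$ are sums of line bundles of degrees $\ge-1$ and $\le-2$, respectively. Then
\[
\Hom(\cV^+,\cV^-)=\Ext^1(\cV^-,\cV^+)=H^1(\cV^+)=H^0(\cV^-)=0.
\]
Consider the Markov chain on isomorphism classes that sends $\cV$ to the middle term of a random element of $\Ext^1(\cV^+,\cV^-)$. Riedtmann's formula says that the number of subobjects of $\cW$ isomorphic to $\mathcal B$, with quotient isomorphic to $\mathcal A$, is
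\begin{equation}\label{eq:ried}
\frac{|\Ext^1(\mathcal A,\mathcal B)_\cW|\;|\Aut\cW|}{|\Hom(\mathcal A,\mathcal B)|\;|\Aut\mathcal A|\;|\Aut\mathcal B|},
\end{equation}
where the subscript selects the classes with middle term $\cW$. For bundles of given splitting types on $\PP^1_{\F_q}$ these Hall numbers are polynomials in $q$. Indeed, after a twist they are Hall numbers of preprojective Kronecker modules; see \cite{Hub} and also \cite{BK}. Thus the transition probabilities of the chain are universal.

An \emph{$r$-lift} of $\cV$ is a bundle on $\PP^1_{\lri/\mfp^r}$ whose reduction is isomorphic to $\cV$. A \emph{random $r$-lift} is an isomorphism class of $r$-lifts $\cW$, chosen with probability proportional to $1/|\Aut\cW|$.

\begin{lemma}\label{lem:chain}
If $\cW$ is a random $r$-lift of $\cV$, the columns of $H^1(\cW)$ are distributed as $(h^1(\cV_1),\dots,h^1(\cV_r))$, where $(\cV_j)$ is the chain started at $\cV_1=\cV$.
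\end{lemma}

\begin{proof}
We first make two observations.

(a) A random $r$-lift reduces to a random $(r-1)$-lift. Deformations of bundles on a curve are unobstructed, so each $(r-1)$-lift has $|H^1(\mathcal End\,\cV)|$ deformations to $\lri/\mfp^r$. Each of them has $|H^0(\mathcal End\,\cV)|$ automorphisms reducing to the identity. Both numbers depend only on $\cV$.

(b) Let $\cW^\pm$ be independent random $r$-lifts of $\cV^\pm$, and let $\cW_\xi$ be the middle term of a random $\xi\in\Ext^1(\cW^+,\cW^-)$. This module is free over $\lri/\mfp^r$ with reduction $\Ext^1(\cV^+,\cV^-)$. So the reduction $\cV'$ of $\cW_\xi$ is obtained from $\cV$ by one step of the chain. We claim that, conditionally on $\cV'$, the bundle $\cW_\xi$ is a random $r$-lift of $\cV'$. By \eqref{eq:ried}, the probability of an $r$-lift $\cW'$ of $\cV'$ is proportional to $F/|\Aut\cW'|$, where $F$ counts the subbundles of $\cW'$ that lift $\cV^-$ and whose quotient lifts $\cV^+$. As $\Ext^1(\cV^-,\cV^+)=0$, each subbundle of $\cV'$ of this type lifts to $\cW'$ in exactly $|\Hom(\cV^-,\cV^+)|^{r-1}$ ways. Hence $F$ depends only on $\cV'$, proving the claim.

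Applying $\Hom(\cV^+,-)$ shows that $\cV'\cong\cV$ if and only if $\xi\equiv0\bmod\mfp$. By (b), a random $r$-lift of $\cV$ is therefore distributed as $\cW_{\pi\xi}$. Its first cohomology is the cokernel of $\pi\partial_\xi$, where $\partial_\xi\colon H^0(\cW^+)\to H^1(\cW^-)$ is the connecting map. The target is free of rank $h^1(\cV)$. So the first column is $h^1(\cV)$, and
\[
\mfp H^1(\cW_{\pi\xi})\cong\operatorname{coker}(\partial_\xi\bmod\mfp^{r-1})=H^1(\cW_\xi\otimes\lri/\mfp^{r-1}).
\]
The lemma follows from (a), (b) and induction on $r$.
\end{proof}

\subsection{Completion of the proof}
Fix $l,s\in\N$. Choose random $v_i=(x_i,y_i)\in V$ for $1\le i\le s$, and put $M=Z/\sum_i[v_i,V]$. A given $H$ lies in $\hat M$ with probability $|V:X(H)|^{-s}$. The expected number of submodules of $\hat M$ of length $l$ is thus
\begin{equation}\label{eq:moment}
\sum_{\ell(H)=l}|V:X(H)|^{-s}.
\end{equation}
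Multiplication by a primitive form is split injective, so $\sum_i[x_i,V]=\mfp^\theta Z$, where $\theta$ is the least valuation of a coefficient of the $x_i$. By Serre duality, $(y_i)$ is a random element of $\Ext^1(\cO(m-k)^s,\cO(-k-2))$ on $\PP^1_\lri$. Its middle term $\cW$ satisfies $H^1(\cW)=Z/\sum_i[y_i,V]$. Hence $M=H^1(\cW)\otimes\lri/\mfp^\theta$, with $\theta$ and $\cW$ independent.

The bundles $\cO(m-k)^s$ and $\cO(-k-2)$ have unique lifts. By observation (b) and Lemma~\ref{lem:chain}, the first $l$ columns of $H^1(\cW)$ are governed by the chain started from their direct sum. This chain involves only the finitely many splitting types of rank $s+1$ with degrees in $[-k-2,m-k]$. So the law of $M/\mfp^lM$ is universal, and by \eqref{eq:birk} so is \eqref{eq:moment}. The latter is a polynomial in $q^{-s}$ of degree at most $dl$. Interpolation at $s=1,\dots,dl+1$ shows that its coefficients are universal.

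By \eqref{eq:gss} there is now a series $W\in\Q(X)[[Y]]$ with $\zeta^\nl_{L^k_{m,2}(\lri)}(s)=W(q,q^{-s})$ for all $\lri$. By \cite[\S\S3 and 5]{dSG} there is a finite product $\Delta(X,Y)$ of factors $1-X^aY^b$, with $b\ge1$, such that $\Delta(p,Y)W(p,Y)$ is a polynomial of bounded degree for almost all primes $p$. The higher coefficients of $\Delta W$ vanish at infinitely many primes, hence identically. So $W$ is rational.\qed

\section{Proof of Theorem~\ref{thm:uni}(2)}\label{sec:non}

Fix $k$ and $n$ as in the statement, and take $\lri=\Z_p$ with $p$ large. Implied constants are independent of $p$. We call a function of $p$ \emph{finitely uniform} if, at each large $p$, it agrees with one of finitely many rational functions. Put
\[
\delta=\begin{cases}3&\text{if }k\ge3,\\4&\text{if }k=2,\end{cases}\qquad
\epsilon=\begin{cases}1&\text{if }n\ge4,\\2&\text{if }n=3,\end{cases}\qquad
I=\begin{cases}\{3,\dots,n-1\}&\text{if }n\ge4,\\\{2\}&\text{if }n=3.\end{cases}
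\]
Let $N(p)$ be the number of $H\le S_k(\Q_p/\Z_p)$ of exponent $\epsilon$ and length $\epsilon n$ such that $P_H(j)=\delta j$ for all large $j$. It does not depend on $m$. We shall recover $N(p)$ from the zeta function, and then $\tau(p)$ from $N(p)$ up to a small error.

\subsection{Isolating a Hilbert polynomial}

\begin{lemma}\label{lem:isolate}
If $m$ is sufficiently large and the ideal zeta function of $L^k_{m,n}$ is finitely uniform, then so is $N(p)$.
\end{lemma}

\begin{proof}
As $p$ varies, only finitely many functions $P_H$ occur for $H$ of exponent at most two. Indeed, $P_H$ is the sum of the Hilbert functions of $S(\F_p)/J_0$ and $S(\F_p)/J_1$, where $J_0$ and $J_1$ are the reductions of $J_H$ and $(J_H:p)$. The ideal $J_0$ is generated in degree $k$. In exponent one $J_1$ is the unit ideal. In exponent two $J_1/J_0$ is a quotient of the module of syzygies among the reductions of a basis of $\Lambda$. Over any field, the regularity of a homogeneous ideal is bounded in terms of $n$ and the degrees of its generators \cite[\S3]{BM}. Applying this to $J_0$ and then to $J_1$ proves the assertion.

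By \eqref{eq:index}, a module $H$ of exponent $r$ contributes $p^{d\ell(H)-sw(H)}$ to the sum in \eqref{eq:gss}, where $w(H)=\ell(H)+rd-P_H(m)$. We have $\ell(H)\le r\sigma_k$, and $P_H(m)\le r(\sigma_m-\sigma_{m-k})$ because $\Lambda$ contains a primitive form. So $w(H)=rd(1+o(1))$ as $m\to\infty$, uniformly in $H$ and $p$. Put $w_0=\epsilon n+\epsilon d-\delta m$. Since $n\ge3$, we have $w_0=\epsilon d(1+o(1))$. For large $m$, the equation $w(H)=w_0$ therefore forces $r=\epsilon$.

Let $N_l(p)$ count the $H$ of length $l$ with $w(H)=w_0$. For large $m$ we have $N_l(p)\le p^{2\sigma_k^2}\le p^{d-1}$, and $N_{\epsilon n}(p)=N(p)$ by the first paragraph.

If the zeta function is finitely uniform, then so is the coefficient $\sum_lp^{dl}N_l(p)$ of $p^{-w_0s}$ in the sum in \eqref{eq:gss}. A rational function that agrees with this integer for infinitely many $p$ is a polynomial. Write it as $\sum_lX^{dl}\Phi_l(X)$ with $\deg\Phi_l<d$. At these primes $\sum_lp^{dl}(N_l(p)-\Phi_l(p))=0$, and the differences have bounded denominators and are $O(p^{d-1})$. So they all vanish when $p$ is large.
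\end{proof}

\subsection{Curves of genus one}
A \emph{$\delta$-curve} will mean a plane cubic if $\delta=3$, and a complete intersection of two quadrics in a three-dimensional linear subspace if $\delta=4$. It may be singular or non-reduced. To a $\delta$-curve $C\subset\PP^{n-1}_{\F_p}$ we attach the sheaf
\[
\cG=\cI_C(k)\quad(n\ge4),\qquad\cG=\cO(k-3)\oplus\cO_C(k)\quad(n=3).
\]
It is generated by the space $U=H^0(\cG)$ if $n\ge4$, and by $U=S_{k-3}(\F_p)\oplus S_k(\F_p)$ if $n=3$. The dimension of $U$ is independent of $C$ and $p$. The fibres of $\cG$ have dimension $1$ off $C$ and $n'=\max(n-2,2)$ on $C$. Let $\Pi_C$ be the probability that $n$ random elements of $U$ generate $\cG$.

\begin{lemma}\label{lem:curves}
Summing over the $\delta$-curves in $\PP^{n-1}_{\F_p}$, we have
\[
N(p)=\frac{|U|^n}{|\GL_n(\Z/p^\epsilon)|}\sum_C\bigl(\Pi_C+O(p^{-26})\bigr).
\]
\end{lemma}

\begin{proof}
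Let $n\ge4$. Then $N(p)$ counts the $n$-dimensional spaces of forms of degree $k$ whose base scheme $C$ has Hilbert polynomial $\delta j$. Over $\overline\F_p$, a general hyperplane section $\Gamma$ of $C$ has length $\delta$. If $\delta=4$, it is cut out by quadrics and so does not lie on a line. In either case $\Gamma$ imposes independent conditions on forms of degree $j\ge2$, so $H^1(\cO_C(j-1))$ injects into $H^1(\cO_C(j))$. Hence $h^0(\cO_C(j))=\delta j$ for $j\ge1$. It follows that $C$ lies in a $\PP^{\delta-1}$, and there on a cubic if $\delta=3$ and on two coprime quadrics if $\delta=4$. Comparing Hilbert polynomials shows that $C$ is a $\delta$-curve. Conversely, every $\delta$-curve has Hilbert polynomial $\delta j$. The formula follows, as the proportion of linearly dependent tuples in $U^n$ is $O(p^{n-1-\dim U})$ and $\dim U=\sigma_k-\delta k\ge n+25$.

Let $n=3$. The ideals $J_0\subseteq J_1$ above define subschemes $C_0\supseteq C_1$ of the plane whose Hilbert polynomials add up to $3j$. If the divisorial part of $C_i$ has degree $a$, then its Hilbert polynomial is $aj+a(3-a)/2$ plus a non-negative constant. This excludes the degrees $(2,1)$. It forces $C_0$ to be a cubic $C$ and $C_1$ to be empty. So $J_H$ defines the ideal sheaf $(F,p)$, where $F$ lifts an equation of $C$. The reduction of $\Lambda$ is $F$ times a base-point-free system of positive degree, and so has dimension at least three. As $\ell(H)=6$, we get $H\cong(\Z/p^2)^3$.

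Thus $N(p)|\GL_3(\Z/p^2)|$ counts the triples in $S_k(\Z/p^2)$ that generate the ideal sheaf $(F,p)$ for some $C$. Fix lifts $\tilde g$ of all $g\in S_{k-3}(\F_p)$. Then $(g,h)\mapsto F\tilde g+ph$ is a bijection from $U$ to the degree $k$ part of $(F,p)$ modulo $p^2$. By inspection of the fibres, a triple generates the ideal sheaf if and only if the corresponding triple in $U$ generates $\cG$.
\end{proof}

Write $Z_C(y)$ for the zeta function of a scheme $C$ over $\F_p$.

\begin{lemma}\label{lem:sieve}
Uniformly in $C$,
\[
\Pi_C=Z_{\PP^{n-1}}(p^{-n})^{-1}\prod_{i\in I}Z_C(p^{-i})^{-1}+O(p^{-26}).
\]
\end{lemma}

\begin{proof}
We begin with a dimension estimate over $\overline\F_p$. A \emph{condition} is a point $x$ together with a nonzero linear form $\phi$ on the fibre $\cG(x)$, up to scalars. We regard $\phi$ as a linear form on $U$. The conditions form a variety of dimension $n-1$. Call a sequence of conditions \emph{admissible} if those at the same point are linearly independent.

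Consider the pairs consisting of a tuple $\bff\in U^n$ and an admissible sequence of length $\rho\le26$ that vanishes on $\bff$. We claim that
\begin{equation}\label{eq:claim}
\begin{minipage}{0.8\textwidth}
the pairs in which $\rho=26$, or in which the sequence is linearly dependent on $U$, form a set of dimension at most $n\dim U-26$.
\end{minipage}
\end{equation}
Independent sequences of length $26$ depend on at most $26(n-1)$ parameters and impose $26n$ equations on $\bff$, as required. If $k\ge28$, then $U$ contains the products of all forms of degree $25$ with a set of generators of $\cG(-25)$. Such forms separate any $26$ points, so there are no dependent sequences.

Otherwise $n\ge754$. Let $(x_l,\phi_l)_{l\le\rho}$ be admissible and dependent. Let $y_1,\dots,y_{n-\delta}$ be linear forms defining the span of $C$, and let $w$ be a linear form vanishing at no $x_l$. The vectors $\eta_l=(\phi_l(y_iw^{k-1}))_i$ span a space of some dimension $u<\rho$. We show that the $\phi_l$ span a space of dimension at least $u+1$. If not, the $\eta_l$ and the $\phi_l$ satisfy the same linear relations. Evaluating a relation on the forms $y_iw'w^{k-2}$ shows that the space of relations is stable under coordinatewise multiplication by $((w'/w)(x_l))_l$, for every linear form $w'$. It therefore contains a nonzero relation supported at a single point, contrary to admissibility.

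The span of the $\eta_l$ depends on at most $un$ parameters. Once it is fixed, each condition depends on at most $\delta+u-1\le28$ parameters. Indeed, if $x_l\notin C$, then $\eta_l$ is a nonzero multiple of $(y_i(x_l))_i$, which confines $x_l$ to a $\PP^{\delta+u-1}$. If $x_l\in C$, then $\phi_l$ is determined by $\eta_l$ and its values on the $\delta-2$ nonlinear equations of $C$. So these pairs have dimension at most
\[
n\dim U-(u+1)n+un+26\cdot28\le n\dim U-26 .
\]
This proves \eqref{eq:claim}.

Now let $\cT=\bigoplus_x\F_p(x)^{\lambda_x}$ run over the semisimple quotients of $\cG$ of finite length, where $x$ denotes closed points. Put
\[
\deg\cT=\sum_x\lambda_x\deg x,\qquad\mu(\cT)=\prod_x(-1)^{\lambda_x}p^{\binom{\lambda_x}2\deg x}.
\]
Consider the pairs $(\bff,\cT)$ in which $\deg\cT<26$ and $\bff$ maps to zero in $\cT$. Call such a pair \emph{bad} if an admissible sequence of length $26$ vanishes on $\bff$, or if $U\to H^0(\cT)$ is not onto. The admissible sequences that form a basis of the dual of $\cT$ depend on $\sum_x\lambda_x(\lambda_x-1)\deg x\ge\log_p|\mu(\cT)|$ parameters. For a bad pair, each of them is dependent or extends to an admissible sequence of length $26$ vanishing on $\bff$. By \eqref{eq:claim}, the bad pairs with given geometric multiplicities form a constructible set of dimension at most $n\dim U-26-\log_p|\mu(\cT)|$. These sets vary in families of finite type over $\Z$, so each has $O(p^{\dim})$ rational points. The sum of $|\mu(\cT)|$ over all bad pairs is thus $O(|U|^np^{-26})$.

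Suppose that no admissible sequence of length $26$ vanishes on $\bff$. Then every semisimple quotient of the cokernel of $\bff$ has degree less than $26$. By M\"obius inversion, the sum of $\mu(\cT)$ over the pairs $(\bff,\cT)$ is $1$ if $\bff$ generates $\cG$ and $0$ otherwise. The remaining $\bff$ do not generate $\cG$ and occur only in bad pairs. Moreover, a random $\bff$ maps to zero in $\cT$ with probability at least $p^{-n\deg\cT}$, with equality if $U\to H^0(\cT)$ is onto. Therefore
\[
\Pi_C=\sum_{\deg\cT<26}\mu(\cT)p^{-n\deg\cT}+O(p^{-26}).
\]
By the $q$-binomial theorem,
\[
\sum_\cT\mu(\cT)y^{\deg\cT}=Z_{\PP^{n-1}}(y)^{-1}\prod_{i=1}^{n'-1}Z_C(p^iy)^{-1}.
\]
This rational function has boundedly many reciprocal zeros and poles, all of modulus at most $p^{n-1}$. At $y=p^{-n}$, its terms of degree at least $26$ therefore sum to $O(p^{-26})$.
\end{proof}

\subsection{Completion of the proof}
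Assume that $N(p)$ is finitely uniform. By Lemma~\ref{lem:isolate} it suffices to derive a contradiction. The number of subspaces $\PP^{\delta-1}$ is a polynomial in $p$, and each of them contains $O(p^{\delta^2})$ curves. Since $|\PGL_\delta(\F_p)|\sim p^{\delta^2-1}$, Lemmas~\ref{lem:curves} and~\ref{lem:sieve} show that
\begin{equation}\label{eq:avg}
\frac1{|\PGL_\delta(\F_p)|}\sum_{C\subset\PP^{\delta-1}}\ \prod_{i\in I}Z_C(p^{-i})^{-1}
\end{equation}
is finitely uniform up to an error $O(p^{-25})$.

The contribution of the singular curves is finitely uniform. By the classifications of plane cubics and of pencils of quadrics, they form boundedly many geometric orbits under $\PGL_\delta$. (A pencil with singular base curve has at most three distinct eigenvalues.) The stabilizers have bounded dimension and boundedly many components. By Lang's theorem there are boundedly many rational orbits, and the orders of their stabilizers are given by a finite list of polynomials in $p$. All geometric components of these curves are rational, so their zeta functions also come from a finite list in $\Q(p,y)$.

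A smooth $\delta$-curve has a rational point and so is isomorphic to an elliptic curve $E$. There are $|E(\F_p)|$ line bundles of degree $\delta$ on $E$, and the underlying curve has $|E(\F_p)||\Aut E|$ automorphisms. So $E$ occurs $|\PGL_\delta(\F_p)|/|\Aut E|$ times in \eqref{eq:avg}. Writing $\alpha,\bar\alpha$ for its Frobenius eigenvalues, we conclude that
\[
\Sigma(p)=\sum_{E/\F_p}\frac1{|\Aut E|}\prod_{i\in I}\frac1{(1-\alpha p^{-i})(1-\bar\alpha p^{-i})}
\]
is finitely uniform up to $O(p^{-25})$.

Let $\chi_j(E)=\sum_{l=0}^j\alpha^l\bar\alpha^{j-l}$. The sum $\sum_E\chi_j(E)/|\Aut E|$ equals $p$ for $j=0$ and vanishes for odd $j$. By the Eichler--Selberg trace formula it equals $-1$ for $j=2,4,6,8$ and $-1-\tau(p)$ for $j=10$; see \cite{Bir}. By Cauchy's identity, the product in $\Sigma(p)$ is
\[
\sum_{\lambda_1\ge\lambda_2\ge0}p^{\lambda_2}\chi_{\lambda_1-\lambda_2}(E)\,s_\lambda\bigl((p^{-i})_{i\in I}\bigr),
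\]
where $s_\lambda$ is a Schur polynomial. Put $\iota=\min I\in\{2,3\}$. As $|\alpha|=p^{1/2}$, the terms with $|\lambda|\ge12$ contribute $O(p^{7-12\iota})$ to $\Sigma(p)$. Among the others, only $\lambda=(10,0)$ has $\lambda_1-\lambda_2=10$. Hence, for a Laurent polynomial $\Theta$,
\[
\Sigma(p)=\Theta(p)-\tau(p)\,s_{(10)}\bigl((p^{-i})_{i\in I}\bigr)+O(p^{7-12\iota}).
\]
The coefficient of $-\tau(p)$ is a Laurent polynomial in $p$ with leading term $p^{-10\iota}$. Dividing by it gives $\tau(p)=\Phi(p)+O(p^5)$, with $\Phi$ finitely uniform.

Deligne's bound \cite{Del} states that $|\tau(p^j)|\le(j+1)p^{11j/2}$. So each rational function that represents $\Phi$ infinitely often has degree at most $5$, and $\tau(p)=O(p^5)$. The Euler factors of $\sum_j\tau(j)^2j^{-12}$ are then $1+O(p^{-2})$, and this series converges. That contradicts Rankin's theorem \cite{Ran} that $\sum_{j\le x}\tau(j)^2\sim cx^{12}$ with $c>0$.\qed

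\section{Corollaries and porisms}\label{sec:cor}

\subsection{Nilpotent groups over number rings}
The normal subgroup zeta function of a finitely generated torsion-free group $G$ of class two is the ideal zeta function of the Lie ring $G/Z(G)\oplus Z(G)$; see \cite[p.~206]{GSS}. The following therefore applies to the groups $\mathbf G_{m,n}(\cO)$ considered in \cite{Voll}.

\begin{corollary}
Let $L$ be a direct product of linear and binary Lie rings. For each decomposition type $(\mathbf e,\bff)$, formula \eqref{eq:main} gives a function $W_{\mathbf e,\bff}\in\Q(X,Y)$ with the following property. For every number ring $\cO$ and every prime $p$ of that type in $\cO$, the Euler factor at $p$ of $\zeta^\nl_{L(\cO)}(s)$ is $W_{\mathbf e,\bff}(p,p^{-s})$. This function admits a denominator that depends only on $L$ and the local degrees $e_if_i$.
\end{corollary}

\begin{proof}
Only the last assertion needs comment. The poset $\cP$ depends only on the $e_if_i$. The matrices $A_i$ are triangular with monomial diagonal entries, so
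\[
\omega(x,x)=q^{(d-s)h-h^2}\prod_i\bigl(A_i(q,q^h,q^{-s})_{c_i,c_i}\bigr)^{e_if_i}.
\]
Thus $W_{\mathbf e,\bff}$ becomes a polynomial in $Y$ over $\Q(X)$ once we clear the abelian factor and the factors $1-\omega(x,x)$. Its coefficients take integer values at all prime powers, so they are polynomials in $X$.
\end{proof}

\subsection{Further direct factors}
Let $V\oplus Z$ be an $\Lri$-Lie algebra as in \eqref{eq:gss}, with $Z$ of rank $n$. Suppose that, for each direct summand $U\le Z^*$ of rank $c$, the forms $u([v,\cdot\,])$ with $u\in U$ and $v\in V$ span a direct summand $U'\le V^*$ whose rank $r_c$ depends only on $c$. Abelian and higher Heisenberg algebras are examples.

Such algebras may be admitted as linear factors in Theorem~\ref{thm:main}, using these $r_c$ in \eqref{eq:lin}. Indeed, let $\varpi$ be a uniformizer of $\Lri$. A submodule $H$ with columns $c_j$ is the image of $\sum_j\varpi^{-j}U_j$, for nested summands $U_j$ of ranks $c_j$. The annihilator of $X(H)$ is the image of $\sum_j\varpi^{-j}U_j'$, which has length $\sum_jr_{c_j}$. The rest of Section~\ref{sec:linear} is unchanged.

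\subsection{Graded ideal zeta functions}
Counting only the ideals of the form $(I\cap V)\oplus(I\cap Z)$ removes the factor $|H|^d$ from \eqref{eq:gss}. This gives an extension of the graded formula in \cite{Voll}.

\begin{corollary}
In the setting of Theorem~\ref{thm:main}, the graded ideal zeta function of $L$ is given by \eqref{eq:main}, with $q^{-sh}$ in place of $q^{(d-s)h}$ in the definition of $\omega$.
\end{corollary}

\end{document}
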